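\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\PPhi}{\mathbf{\Phi}}
\newcommand{\Sig}{\mathbf{\Sigma}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\n}{\bm{n}}
\newcommand{\x}{\bm{x}}
\newcommand{\y}{\bm{y}}
\newcommand{\br}{\bm{r}}

\begin{document}

\title{A Short Proof of Support Recovery for Sparse Signals with Unknown Non-stationary Modulation}
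\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sparse signals whose atoms are each multiplied by a different unknown waveform appear in imaging and array processing. For a Gaussian dictionary and waveforms in a known subspace, Xie, Wakin, and Tang proved that the group lasso finds the active atoms from a nearly minimal number of noisy observations. In this paper, we give a short and self-contained proof of their theorem. Both the support guarantee and the error bound are read off from one residual vector. The only random matrix estimate needed is a lower bound on one eigenvalue, which we derive from the scalar Taylor formula without quoting any concentration or trace inequality. The proof also gives explicit constants, lowers the $\log^2(N)$ term in the sample complexity to $\log(N)$, and bounds the error in the Frobenius norm.
\end{abstract}

\section{Introduction}

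\subsection{Overview}

Many sensing systems record a few atoms of a known dictionary after each atom has been distorted by an unknown gain pattern. Examples are antenna arrays whose calibration depends on the direction of arrival and microscopes whose blur depends on depth \cite{xwt}. When all atoms share one pattern, this is the self-calibration problem \cite{ling}. When the pattern changes from atom to atom, the modulation is called \emph{non-stationary}.

A basic task in this setting is to decide from noisy data which atoms are present. Xie, Wakin, and Tang \cite[Theorem II.1]{xwt} showed that the group lasso does so once the number of observations exceeds the number of degrees of freedom by coherence and logarithmic factors. We prove their theorem, in a slightly stronger form, by an elementary argument.

\subsection{Setup and Notation}

Bold capitals are matrices, and $\x_j$ is the $j$-th column of $\X$. The support of a matrix is the index set of its non-zero columns. We write $\|\cdot\|$ and $\|\cdot\|_F$ for the spectral and Frobenius norms, and we set $\|\X\|_{2,1}=\sum_j\|\x_j\|_2$ and $\|\X\|_{2,\infty}=\max_j\|\x_j\|_2$. The symbols $\preceq$ and $\otimes$ denote the semidefinite order and the Kronecker product. Subgradients and covariances of complex vectors refer to the identification of $\CC^d$ with $\RR^{2d}$. Logarithms are natural.

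\subsection{Problem Formulation\label{formulation}}

The observation model of \cite{xwt} is
\begin{equation}
\y=\sum_{j=1}^M c_j\diag(\B\bm h_j)\bm a_j+\n\in\CC^N .
\label{model}
\end{equation}
The known basis $\B\in\CC^{N\times K}$, with $N>K\geq1$, satisfies $\B^H\B=\I_K$. The unknowns $c_j\in\CC$ and $\bm h_j\in\CC^K$ are fixed, and at most $J$ of the $c_j$ are non-zero, where $1\leq J<M$. The dictionary $\A=[\bm a_1,\dots,\bm a_M]\in\RR^{N\times M}$ has i.i.d.\ standard normal entries. The noise $\n$ is independent of $\A$, and the real and imaginary parts of its entries are i.i.d.\ $\mathcal N(0,\sigma^2)$.

Let $\X_0\in\CC^{K\times M}$ have columns $\x_{0,j}=c_j\bm h_j$, and let $T$ be its support, so that $|T|\leq J$. Then $\y=\cL(\X_0)+\n$, where
\[
\cL(\X)=\sum_{j=1}^M\PPhi_j\x_j,\qquad \PPhi_j=\diag(\bm a_j)\B .
\]
For $\lambda>0$, the group lasso \cite{yuan} is the problem
\begin{equation}
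\operatorname*{minimize}_{\X\in\CC^{K\times M}}\quad f(\X)=\frac12\|\y-\cL(\X)\|_2^2+\lambda\|\X\|_{2,1}.
\label{glasso}
\end{equation}
We write $\PPhi_T=[\PPhi_j]_{j\in T}$ and let $\bP$ be the orthogonal projector onto its range. The coherence of $\B$ is $\mu_{max}=\sqrt N\max_{i,k}|\B_{ik}|\geq1$. The columns $\bm b_1',\dots,\bm b_N'$ of $\B^H$ therefore satisfy
\begin{equation}
\sum_{i=1}^N\bm b_i'\bm b_i'^H=\I_K,\qquad \|\bm b_i'\|_2^2\leq\rho:=\frac{\mu_{max}^2K}{N}.
\label{rows}
\end{equation}

\subsection{Main Contributions}

We simplify the proof in two places. First, we remove its dependence on matrix concentration theory. The proof in \cite{xwt} imports a two-sided isometry bound for $\PPhi_T$ from \cite[Lemma 4.3]{ling}, which in turn rests on a matrix Bernstein inequality for unbounded summands. Only the lower half of that bound is needed. Since $\PPhi_T^H\PPhi_T$ is a sum of rank-one matrices, the lower half follows from a second-order Taylor estimate and one Gaussian fourth moment (Lemmas \ref{taylor} and \ref{isometry}).

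Second, we never solve for the dual vector or split it. In \cite{xwt} it is split into a noise term and a subgradient term, which are bounded under different conditionings with the help of \cite{hsu,laurent}. The error is then bounded by a separate strong convexity argument and a third probabilistic lemma. Here the single inequality $\|\bP\br\|_2\leq2\sqrt J\lambda$ for the residual $\br$ leads to both conclusions.

\subsection{Related Work}

We know of no earlier proof of the theorem other than that of its authors. Like theirs, ours follows the primal-dual witness method of Wainwright \cite{wainwright}. The closest precedent for our use of it is the work of Dossal, Chabanol, Peyr\'e, and Fadili \cite{dossal} on the ordinary lasso with an i.i.d.\ Gaussian design. Their key step, which we borrow, is that the whole residual of the restricted problem is independent of the inactive atoms. Their singular value estimates do not cover $\PPhi_T$, whose entries are dependent. The variance computation in Section \ref{offsupport} is the one applied to the noise-free part of the dual vector in \cite{xwt,xwt2}.

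For the eigenvalue bound, the use of the trace exponential is due to Ahlswede and Winter \cite{aw}. They and Oliveira \cite{oliveira} estimate it with the Golden--Thompson inequality. Tropp \cite{tropp} replaces the random summands by deterministic ones, one at a time, using Lieb's concavity theorem. Lemma \ref{isometry} is not new as a statement, since it also follows from the one-sided Bernstein inequality in \cite{tropp}; see \cite{tropp2} for finer lower tail bounds. We keep Tropp's replacement scheme but justify each step by Lemma \ref{taylor}. The passage from scalar to trace inequalities in that lemma is the standard proof of the generalized Klein inequality \cite{petz}, which Mackey et al.\ \cite{mackey} combined with exchangeable pairs to obtain matrix concentration. Our observation is that for rank-one summands it justifies the replacement directly, with no need for Lieb's theorem, the Golden--Thompson inequality, exchangeable pairs, or truncation.

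\vspace{2mm}
Section \ref{mainresult} states the theorem and checks that it contains the result of \cite{xwt}. Section \ref{proofsection} gives the proof, and Section \ref{conclusion} concludes.

\section{Main Result\label{mainresult}}

\begin{Theorem}\label{main}
Under the assumptions of Section \ref{formulation}, let $\alpha>1$ and put $\beta=\log(M-J)+\alpha\log(N)$. If
\begin{equation}
N\geq80\mu_{max}^2JK\beta\qquad\text{and}\qquad\lambda^2\geq80\sigma^2\mu_{max}^2K\beta,
\label{hyp}
\end{equation}
then, with probability at least $1-N^{-\alpha+1}$, both of the following are true.
\begin{enumerate}
\item The minimizer $\hat\X$ of \eqref{glasso} is unique, and its support is a subset of $T$.
\item The error obeys
\begin{equation}
\|\hat\X-\X_0\|_{2,\infty}\leq\|\hat\X-\X_0\|_F\leq\varepsilon:=4\sigma\sqrt{JK+\alpha\log(N)}+4\sqrt J\lambda .
\label{error}
\end{equation}
If moreover $\min_{j\in T}\|\x_{0,j}\|_2>\varepsilon$, then the support of $\hat\X$ equals $T$.
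\end{enumerate}
\end{Theorem}

Since $N\geq2$, the first condition in \eqref{hyp} forces $N\geq80JK\log(2)$. Hence
\begin{equation}
1\leq\log(N)\leq\alpha\log(N)\leq\beta\leq N\qquad\text{and}\qquad5JK\leq N .
\label{sizes}
\end{equation}

The statement in \cite[Theorem II.1]{xwt} assumes
\begin{align*}
N&\geq C_{\alpha,1}\mu_{max}^2JK\left[\log(M-J)+\log^2(N)\right],\\
\lambda^2&\geq C_{\alpha,2}\sigma^2\mu_{max}^2K\left[\log(M-J)+\log(N)\right].
\end{align*}
It asserts the same conclusions for the $\ell_{2,\infty}$-norm, with probability $1-O(N^{-\alpha+1})$ and with $\varepsilon$ replaced by
\[
\varepsilon'=\sqrt{C_\alpha\sigma^2\mu_{max}^2JK\left[\log(J)+\log(N)\right]}+4\sqrt J\lambda,
\]
where the three constants are linear in $\alpha$. This follows from Theorem \ref{main} with $C_{\alpha,1}=160\alpha$, $C_{\alpha,2}=80\alpha$, and $C_\alpha=32\alpha$. Indeed, the assumptions imply \eqref{hyp} because $\log(N)\leq2\log^2(N)$ for $N\geq2$. Also $\varepsilon\leq\varepsilon'$, because $\mu_{max}\geq1$ and $JK+\alpha\log(N)\leq2\alpha JK\log(N)$ by \eqref{sizes}.

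\section{Proof of Theorem \ref{main}\label{proofsection}}

We minimize $f$ over the matrices supported in $T$ and show that the residual is weakly correlated with every inactive block $\PPhi_j$. The one property of the active blocks that we need is
\begin{equation}
\PPhi_T^H\PPhi_T\succeq\tfrac14\I .
\label{lower}
\end{equation}
If $T$ is empty, then \eqref{lower} is vacuous and $\bP=\mathbf 0$.

\subsection{Optimality and Uniqueness Conditions}

Under \eqref{lower}, $f$ is strongly convex on the matrices supported in $T$. Let $\hat\X$ be its unique minimizer among them, and let $\br=\y-\cL(\hat\X)$. Both depend only on $\n$ and $(\bm a_j)_{j\in T}$.

\begin{Lemma}\label{optimality}
Assume \eqref{lower}. Then $\|\PPhi_j^H\br\|_2\leq\lambda$ for all $j\in T$. If $\|\PPhi_j^H\br\|_2<\lambda$ for all $j\notin T$, then $\hat\X$ is the unique solution of \eqref{glasso}.
\end{Lemma}

\begin{proof}
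For $j\in T$, the first-order condition says that $\PPhi_j^H\br$ is a subgradient of $\lambda\|\cdot\|_2$ at $\hat\x_j$. In particular, its norm is at most $\lambda$. For any $\bU\in\CC^{K\times M}$, expanding the square gives
\begin{align*}
f(\hat\X+\bU)-f(\hat\X)
&=\frac12\|\cL(\bU)\|_2^2+\sum_{j=1}^M\Big[\lambda\|\hat\x_j+\bm u_j\|_2-\lambda\|\hat\x_j\|_2-\re(\bm u_j^H\PPhi_j^H\br)\Big]\\
&\geq\frac12\|\cL(\bU)\|_2^2+\sum_{j\notin T}\big(\lambda-\|\PPhi_j^H\br\|_2\big)\|\bm u_j\|_2 ,
\end{align*}
since the brackets with $j\in T$ are non-negative by the subgradient inequality. The last sum is positive if $\bU$ has a non-zero column outside $T$. Otherwise the sum vanishes, and the first term is positive for $\bU\neq\mathbf 0$ by \eqref{lower}.
\end{proof}

\subsection{Important Lemmas}

The first two lemmas establish \eqref{lower}. The third is a crude form of the usual chi-square tail bound \cite{laurent}.

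\begin{Lemma}[Taylor bounds]\label{taylor}
For Hermitian matrices $\bS$ and $\Z$ of the same size,
\begin{equation}
\tr e^{\bS-\Z}\geq\tr\big[(\I-\Z)e^{\bS}\big].
\label{tangent}
\end{equation}
If $\Z=\bm v\bm v^H$ for some vector $\bm v$, then also
\begin{equation}
\tr e^{\bS-\Z}\leq\tr\big[(\I-\Z+\Z^2)e^{\bS}\big].
\label{quadratic}
\end{equation}
\end{Lemma}

\begin{proof}
Let $(\xi_k,\bm p_k)$ and $(\eta_l,\bm q_l)$ be the eigenvalues and orthonormal eigenvectors of $\bS$ and $\bS-\Z$, respectively, and put $w_{kl}=|\bm p_k^H\bm q_l|^2$. Since $\bm p_k^H\Z\bm q_l=(\xi_k-\eta_l)\bm p_k^H\bm q_l$, Parseval's identity gives, for $m=0,1,2$,
\[
\sum_lw_{kl}(\xi_k-\eta_l)^m=\bm p_k^H\Z^m\bm p_k,\qquad
\sum_kw_{kl}(\xi_k-\eta_l)^m=\bm q_l^H\Z^m\bm q_l .
\]
For real $\xi$ and $\eta$, Taylor's formula and the monotonicity of the exponential give
\[
0\leq e^\eta-\big[1-(\xi-\eta)\big]e^\xi\leq\tfrac12(\xi-\eta)^2(e^\xi+e^\eta),\qquad(\xi-\eta)e^\eta\leq(\xi-\eta)e^\xi .
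\]
Evaluate these at $(\xi_k,\eta_l)$, multiply by $w_{kl}$, and sum over $k$ and $l$. The result is
\[
0\leq\tr e^{\bS-\Z}-\tr\big[(\I-\Z)e^{\bS}\big]\leq\tfrac12\tr\big[\Z^2(e^{\bS}+e^{\bS-\Z})\big],\qquad
\tr(\Z e^{\bS-\Z})\leq\tr(\Z e^{\bS}).
\]
The first inequality is \eqref{tangent}. If $\Z=\bm v\bm v^H$, then $\Z^2=\|\bm v\|_2^2\Z$, so the third inequality gives $\tr(\Z^2e^{\bS-\Z})\leq\tr(\Z^2e^{\bS})$. Inserting this into the second proves \eqref{quadratic}.
\end{proof}

\begin{Lemma}[Lower isometry]\label{isometry}
The bound \eqref{lower} fails with probability at most $JKe^{-1/(24J\rho)}$.
\end{Lemma}

\begin{proof}
The $i$-th row of $\PPhi_T$ is $(\bm g_i\otimes\bm b_i')^H$, where the $\bm g_i=(\A_{ij})_{j\in T}$ are independent standard normal vectors. Put $t=1/(6J\rho)$ and $\Z_i=t(\bm g_i\otimes\bm b_i')(\bm g_i\otimes\bm b_i')^H$, so that $\sum_i\Z_i=t\PPhi_T^H\PPhi_T$. From \eqref{rows} and $\E\big[\|\bm g_i\|_2^2\,\bm g_i\bm g_i^H\big]=(|T|+2)\I$, we get
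\[
\sum_{i=1}^N\E\Z_i=t\sum_{i=1}^N\I\otimes\bm b_i'\bm b_i'^H=t\I,\qquad
\E\Z_i^2=t(|T|+2)\|\bm b_i'\|_2^2\,\E\Z_i\preceq\tfrac12\E\Z_i ,
\]
where the last step uses $|T|+2\leq3J$. For any fixed Hermitian $\bS$, \eqref{quadratic} and then \eqref{tangent} now give
\[
\E\tr e^{\bS-\Z_i}\leq\tr\big[(\I-\tfrac12\E\Z_i)e^{\bS}\big]\leq\tr e^{\bS-\frac12\E\Z_i}.
\]
Apply this for $i=1,\dots,N$ in turn, conditionally on $\Z_{i+1},\dots,\Z_N$ and with $\bS=-\frac12\sum_{l<i}\E\Z_l-\sum_{l>i}\Z_l$. Each step replaces $\Z_i$ by half of its mean, so
\[
\E\tr e^{-t\PPhi_T^H\PPhi_T}\leq\tr e^{-t\I/2}\leq JKe^{-t/2}.
\]
If \eqref{lower} fails, then $\tr e^{-t\PPhi_T^H\PPhi_T}>e^{-t/4}$. By Markov's inequality, this has probability at most $JKe^{-t/4}$.
\end{proof}

\begin{Lemma}[Gaussian tail]\label{tail}
If $\bm z$ is a centered Gaussian vector with covariance $\Sig$, then for $u>0$,
\[
\Pr\big(\|\bm z\|_2^2>2\tr\Sig+4\|\Sig\|u\big)\leq e^{-u}.
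\]
\end{Lemma}

\begin{proof}
The case $\Sig=\mathbf 0$ is trivial. Otherwise, rescale so that $\|\Sig\|=1$, and let $\theta_k\in[0,1]$ be the eigenvalues of $\Sig$. Since $1-\theta/2\geq e^{-\theta}$ on $[0,1]$,
\[
\E e^{\|\bm z\|_2^2/4}=\prod_k(1-\theta_k/2)^{-1/2}\leq e^{\tr(\Sig)/2}.
\]
Markov's inequality gives the claim.
\end{proof}

\subsection{Bounding $\|\br\|_2$ and $\|\hat\X-\X_0\|_F$}

This step is deterministic. Under \eqref{lower}, the first part of Lemma \ref{optimality} gives
\[
\|\bP\br\|_2^2=\br^H\PPhi_T(\PPhi_T^H\PPhi_T)^{-1}\PPhi_T^H\br\leq4\|\PPhi_T^H\br\|_2^2\leq4J\lambda^2 .
\]
The vector $\n-\br=\cL(\hat\X-\X_0)$ lies in the range of $\PPhi_T$. Therefore
\begin{equation}
\|\br\|_2^2=\|(\I-\bP)\n\|_2^2+\|\bP\br\|_2^2\leq\|\n\|_2^2+4J\lambda^2
\label{residual}
\end{equation}
and, using \eqref{lower} once more,
\begin{equation}
\|\hat\X-\X_0\|_F\leq2\|\n-\br\|_2=2\|\bP\n-\bP\br\|_2\leq2\|\bP\n\|_2+4\sqrt J\lambda .
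\label{deterministic}
\end{equation}

\subsection{Bounding $\|\PPhi_j^H\br\|_2$ for $j\notin T$\label{offsupport}}

Condition on values of $\n$ and $(\bm a_j)_{j\in T}$ for which \eqref{lower} holds. This fixes $\br$ and leaves the inactive atoms standard normal. For $j\notin T$, the vector $\PPhi_j^H\br=\sum_i\A_{ij}r_i\bm b_i'$ is then centered Gaussian, and by \eqref{rows} its covariance satisfies
\[
\|\Sig\|\leq\tr\Sig=\sum_{i=1}^N|r_i|^2\|\bm b_i'\|_2^2\leq\rho\|\br\|_2^2 .
\]
Lemma \ref{tail} with $u=\beta\geq1$ and a union bound show that
\begin{equation}
\max_{j\notin T}\|\PPhi_j^H\br\|_2^2\leq6\beta\rho\|\br\|_2^2 ,
\label{correlation}
\end{equation}
except with conditional probability at most $Me^{-\beta}=\frac{M}{M-J}N^{-\alpha}\leq(J+1)N^{-\alpha}$.

\subsection{Proof of Theorem \ref{main}}

In terms of $\rho$, the conditions \eqref{hyp} read $J\beta\rho\leq1/80$ and $\sigma^2N\beta\rho\leq\lambda^2/80$. By Lemma \ref{isometry}, the bound \eqref{lower} thus fails with probability at most $JKe^{-\beta}\leq JKN^{-\alpha}$.

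As a vector in $\RR^{2N}$, the noise has covariance $\sigma^2\I$, and $\bP$ is an orthogonal projector of real rank at most $2JK$ that is independent of $\n$. By Lemma \ref{tail} with $u=\alpha\log(N)\leq N$, each of the bounds
\begin{equation}
\|\n\|_2^2\leq8\sigma^2N,\qquad\|\bP\n\|_2^2\leq4\sigma^2\big[JK+\alpha\log(N)\big]
\label{noise}
\end{equation}
fails with probability at most $N^{-\alpha}$. Hence \eqref{lower}, \eqref{correlation}, and \eqref{noise} hold together except with probability at most
\[
(JK+J+3)N^{-\alpha}\leq5JKN^{-\alpha}\leq N^{-\alpha+1}.
\]

When they hold, \eqref{residual} gives, for every $j\notin T$,
\[
\|\PPhi_j^H\br\|_2^2\leq6\beta\rho\big(8\sigma^2N+4J\lambda^2\big)\leq\frac{48+24}{80}\lambda^2<\lambda^2 .
\]
By Lemma \ref{optimality}, $\hat\X$ is the unique solution of \eqref{glasso}, and its support lies in $T$ by construction. Substituting \eqref{noise} into \eqref{deterministic} gives \eqref{error}. Finally, $\|\hat\x_j\|_2\geq\|\x_{0,j}\|_2-\varepsilon$, so $\hat\x_j\neq\mathbf 0$ whenever $\|\x_{0,j}\|_2>\varepsilon$. This proves the last assertion. \hfill$\square$

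\section{Conclusion\label{conclusion}}

We have given an elementary proof of the support recovery theorem of Xie, Wakin, and Tang. A lower bound on one eigenvalue controls the residual of the restricted problem, and that residual controls both the inactive atoms and the recovery error. The eigenvalue bound uses only the independence of the rows of $\A$ and their moments up to order four. Independence of the columns is needed in Section \ref{offsupport}, so the argument does not cover the random Fourier dictionaries proposed for future study in \cite{xwt}.

\end{document}
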